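# Maximal Palindromes with Mismatches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-palindrome is a word that becomes a palindrome after at most $k$ substitutions. The classical algorithm finds the longest $k$-palindrome around every centre of a word of length $n$ in $O(nk)$ time. We solve this problem deterministically in $\tilde O(n\sqrt{\sigma k})$ time for words over $\sigma$ letters, and in $\tilde O(nk^{1-1/\omega+\varepsilon})$ time for arbitrary alphabets, where $\omega\le 9/4$ is the exponent of matrix multiplication. We also reduce matrix multiplication to the binary case. Hence, for every fixed non-unary alphabet, the exponent $1/2$ is optimal for combinatorial algorithms, unless the combinatorial Boolean matrix multiplication conjecture fails. Our algorithms also locate the $k$-th mismatch in every alignment of a pattern with a text, a problem for which the best bound over general alphabets was $\tilde O(nk^{2/3})$.

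## 1 Introduction

Palindromes are among the oldest objects of string algorithms, and all maximal palindromes of a word can be found in linear time (Manacher, 1975). Those occurring in DNA and RNA are rarely exact, which led to the study of palindromes with errors (see, e.g., Gusfield, 1997; Adamczyk et al., 2017; Grigorescu et al., 2017; Amir et al., 2026).

We work with the Hamming distance $\mathrm{Ham}$. A word $u$ is a *$k$-palindrome* if $\mathrm{Ham}(u,u^R)\le 2k$, where $u^R$ is the mirror image of $u$. The *centre* of a factor $w[a..b]$ is identified with the integer $a+b$. Throughout, $1\le k\le n$, the number of distinct letters is $\sigma$, and $\tilde O$ hides factors polylogarithmic in $n$.

The textbook approach jumps from one mismatch to the next, spending $O(k)$ time per centre. The same method gives $O(nk)$ time for pattern matching with $k$ mismatches (Landau and Vishkin, 1986; Galil and Giancarlo, 1986), where it was superseded long ago by the $\tilde O(n\sqrt k)$ algorithm of Amir et al. (2004). Our main question is whether a similar gain is possible for palindromes.

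**Problem 1.** *Given $w$ of length $n$ and $k$, construct the array $\mathit{Pal}_k[\cdot]$, where $\mathit{Pal}_k[c]$ is the length of the longest $k$-palindrome of $w$ with centre $c$, for $0\le c\le 2n-2$.*

Apart from $O(nk)$, the best bounds we know of are due to Amir et al. (2026). They solve the problem exactly in $\tilde O(\min\{n^{3/2}\sqrt\sigma,\,n^{7/4}\})$ time, also in the presence of wildcards, and approximate all radii within a factor $1+\varepsilon$ in $\tilde O(nk^{2/3}/\varepsilon)$ time. Their algorithms use linear space, whereas we do not optimise space.

We solve Problem 1 exactly in $\tilde O(n\sqrt{\sigma k})$ time, and in $\tilde O(nk^{5/9+\varepsilon})$ time regardless of the alphabet. The first bound needs no fast matrix multiplication. We show that, already for binary words, lowering its exponent $1/2$ by such an algorithm would refute the combinatorial Boolean matrix multiplication conjecture. For fixed alphabets, this settles the exponent in the sense in which Gawrychowski and Uznański (2018) settled it for pattern matching. For unbounded alphabets a gap remains between $1/2$ and $5/9$; our upper bound tends to $1/2$ if $\omega=2$.

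The difficulty is that we must locate a mismatch, rather than count the mismatches in a range known in advance. The same difficulty appears in our second problem.

**Problem 2.** *Given a pattern $x$ and a text $y$ of length at most $n$, and $k$, find for every position $j$ of $y$ the longest prefix of $x$ that occurs at $j$ with at most $k$ mismatches.*

Kaplan et al. (2006) solved this in $\tilde O(nk^{2/3})$ time. We obtain the same bounds as for Problem 1. Here we claim as new only the exponent $5/9$ and the lower bound.

Finally, one may ask for less than the entire array.

**Problem 3.** *Given $w$ of length $n$ and $k$:*

*a. find a longest $k$-palindrome occurring in $w$;*

*b. for a given $0<\varepsilon\le1$, approximate every radius $\lceil \mathit{Pal}_k[c]/2\rceil$ within a factor $1+\varepsilon$.*

Both tasks reduce to pattern matching with $k$ mismatches. We solve them in $\tilde O(n\min\{\sigma,\sqrt k\})$ and $\tilde O(n\min\{\sigma,\sqrt k\}/\varepsilon)$ time, respectively. So, over a fixed alphabet, they are easier than Problem 1, under the same conjecture.

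Our algorithms use several known ideas. We fix the order of magnitude of the arm and an aligned factor inside it, and distinguish whether this factor has few occurrences or is periodic. This technique was used for exact gapped palindromes by Dumitran et al. (2017). Its counterpart for mismatches rests on the structural results of Bringmann et al. (2019) and Charalampopoulos et al. (2020). Counting mismatches block by block and then searching one block is the approach of Kaplan et al. (2006) and Amir et al. (2026). The separation of frequent and rare letters is due to Abrahamson (1987), and the filter based on $2k$ positions to Amir et al. (2004). Fast matrix multiplication was applied to approximate Hamming distances by Chan et al. (2023).

To these we add a reduction of all centres to local instances with individual budgets, and a way to count all frequent letters in all blocks of such an instance with one product of polynomial matrices. For the lower bound, we construct binary words in which the shift controls where the $k$-th mismatch falls.

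## 2 Preliminaries

We use the word RAM with words of $\Theta(\log n)$ bits. Letters are integers of size $O(n)$, and all algorithms are deterministic. Positions start at $0$, and $w[i..j)$ denotes $w[i]\cdots w[j-1]$. A nonempty word is *primitive* if it is not a power of a shorter word. A primitive word $Q$ differs from each of its nontrivial rotations, and every factor of $Q^\infty=QQ\cdots$ of length at least $2|Q|$ has smallest period $|Q|$.

For words $x,y$ and positions $i,j$, let
$$\mathrm{ext}_k(i,j)=\max\{\ell\le\min(|x|-i,|y|-j)\mid \mathrm{Ham}(x[i..i+\ell),y[j..j+\ell))\le k\}.$$
After linear-time preprocessing, the longest common prefix of any two suffixes can be found in constant time (Gusfield, 1997; Kärkkäinen et al., 2006). So the first $k+1$ mismatches between two suffixes can be listed in $O(k)$ time. We call this *jumping*.

A *staircase* is a sequence of pairs of positions of $x$ and $y$ in which each pair $(i,j)$ is followed by $(i-1,j)$ or $(i,j+1)$. Along a staircase, $i$ never increases, and the *diagonal* $j-i$ grows by one at each step.

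**Remark 1.** Problems 1 and 2 both ask for $\mathrm{ext}_k$ on a staircase. For Problem 2, take the pairs $(0,j)$. For Problem 1, take $x=w^R$, $y=w$, and the pairs $(n-1-\lfloor c/2\rfloor,\lceil c/2\rceil)$. If the pair of $c$ has extension $e$, then $\mathit{Pal}_k[c]$ equals $2e-1$ for even $c$ and $2e$ for odd $c$.

We need the following structural theorem.

**Lemma 1** (Charalampopoulos et al., 2020, Theorem 3.1). *Let $P$ have length $m$, let $T$ be a word, and let $1\le k\le m$. Then $P$ has at most $576k|T|/m$ occurrences in $T$ with at most $k$ mismatches, or there is a primitive word $Q$ with $|Q|\le m/(128k)$ and $\mathrm{Ham}(P,Q^\infty[0..m))<2k$.*

The next lemma is the form in which we use it. The congruence statement also appears in the cited paper; we include its short proof.

**Lemma 2.** *Let $|P|=m$, and let $D$ be a set of more than $768k$ positions in $[0,m/3]$ at which $P$ occurs in a word $Y$ with at most $k$ mismatches. Then a word $Q$ as in Lemma 1 exists and can be found in $O(m)$ time. All elements of $D$ are congruent modulo $|Q|$.*

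*Proof.* The size of $D$ forces $k\le m$. Lemma 1, applied to the prefix of $Y$ of length $m+\max D\le 4m/3$, shows that $Q$ exists. Let $q=|Q|$.

Take $4k$ disjoint factors of $P$ of length $\lfloor m/(4k)\rfloor\ge 32q$. More than half of them are factors of $Q^\infty$, and so have smallest period $q$. We compute the smallest periods of all of them in $O(m)$ time and obtain $q$ as the majority value. Each residue class modulo $q$ contains at least $128k$ positions of $P$, so a majority vote in each class gives $Q$.

Let $d<d'$ belong to $D$. Both $Y[d..d+m)$ and $Y[d'..d'+m)$ are at distance less than $3k$ from $Q^\infty[0..m)$. Looking at their overlap, we see that $Q^\infty[d'-d..m)$ and $Q^\infty[0..m-d'+d)$ are at distance less than $6k$. If $q\nmid d'-d$, these two words differ somewhere in every $q$ consecutive positions. Their length is at least $2m/3$, so their distance is at least $\lfloor 2m/(3q)\rfloor\ge 85k$, a contradiction. ∎

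We now turn to matrix multiplication. For every $\tau>\omega$, recursive application of one fixed bilinear identity with rational coefficients multiplies $t\times t$ matrices in $O(t^\tau)$ ring operations (Bürgisser et al., 1997, Chapter 15). It is known that $\omega\le 9/4$ (OpenAI, 2026; see Pass, 2026, for a constructive proof). We write $\gamma(t)$ for either of the functions
$$\gamma(t)=t\cdot\min\{\sigma,t\}\qquad\text{or}\qquad\gamma(t)=t^{\tau-1}.$$
An $O(t)\times h$ matrix and an $h\times O(t)$ matrix with $h=O(\min\{\sigma,t\})$ can be multiplied in $O(t\gamma(t))$ ring operations. The first choice corresponds to the schoolbook method and the second to the fast one. In both cases $\gamma(t)\ge t$.

**Lemma 3.** *Let $|X|\le|Y|\le L=O(n)$, $1\le t\le L$, and $b=\lceil L/t\rceil$. Suppose that $X$ is cut into $O(t)$ blocks of length at most $b$, and that $\mathcal H$ is a set of $O(\min\{\sigma,t\})$ letters. In $\tilde O(L\gamma(t))$ time we can compute, for every block $B$ and every $0\le d\le|Y|-|X|$, the number of positions $u\in B$ with $X[u]=Y[u+d]\in\mathcal H$.*

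*Proof.* Cut $Y$ into at most $t$ intervals of length at most $b$. For a block $B$ starting at $\beta$, an interval $C$ starting at $\kappa$, and $a\in\mathcal H$, define
$$F_{B,a}=\sum_{u\in B,\;X[u]=a}z^{\,b-1-(u-\beta)},\qquad G_{a,C}=\sum_{v\in C,\;Y[v]=a}z^{\,v-\kappa}.$$
In the matrix product $FG$, the coefficient of $z^e$ in entry $(B,C)$ counts the pairs $(u,v)\in B\times C$ with $X[u]=Y[v]\in\mathcal H$ and $v-u=e-b+1+\kappa-\beta$. Adding each coefficient to the counter of $B$ and of this difference gives the required numbers.

We compute $FG$ modulo a prime of size $O(n)$ that exceeds $L$ and all denominators of the bilinear identity. Such a prime is found once, by a sieve, and the coefficients are recovered exactly. Every multiplication combines a linear form in the entries of $F$ with one in the entries of $G$, so all intermediate polynomials have degree less than $2b$. A ring operation therefore costs $\tilde O(b)$ time (Cantor and Kaltofen, 1991). As $tb\le 2L$, the product takes $\tilde O(L\gamma(t))$ time. Writing $F$ and $G$ and reading $FG$ takes $O(t^2b)=O(Lt)$ time. ∎

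## 3 Maximal palindromes

In this section we solve Problems 1 and 2. We fix words $x,y$, preprocessed for jumping, and an integer parameter $1\le t\le k$.

Informally, the extensions are grown in stages, and their lengths roughly double at each stage. Neighbouring pairs of the staircase that survive a stage have all compared the same factor of $x$ with nearby factors of $y$, and each has found at most $k$ mismatches. They differ in how many mismatches they can still afford. We continue them together. First we find the block in which each of them stops, and then we search that block.

The local instances are defined as follows. A *window of size $m$* consists of a factor $X$ of $x$ with $m\le|X|\le 4m$, a factor $Y$ of $y$ with $|Y|\le 5m$, a set $D$ of integer *shifts* in $[0,m/3]$, and a *budget* $0\le k_d\le k$ for each $d\in D$. We require that
$$d+|X|\le|Y|\quad\text{and}\quad \mathrm{Ham}(X[0..m),Y[d..d+m))\le k\qquad\text{for all } d\in D.$$
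A position $u$ of $X$ is a *mismatch of $d$* if $X[u]\ne Y[u+d]$. Let $\ell_d$ be the $(k_d+1)$-th mismatch of $d$, or $|X|$ if there is none. To *solve* the window is to compute, for each $d\in D$, the value $\ell_d$ and the number of mismatches of $d$ before it.

We begin with the search inside a block.

**Lemma 4.** *Consider a window of size $m>t$, and let $b=\lceil 5m/t\rceil$. In $O(m)$ time we can cut $X$ into $O(t)$ blocks of length at most $b$, with the following property. Suppose that, for some shifts $d$ with $\ell_d<|X|$, we are given the block containing $\ell_d$ and the number of mismatches of $d$ before that block. Then all these values $\ell_d$ can be computed in $\tilde O(mk/t)$ total time.*

*Proof.* Note that $b=O(m/t)$. If $|D|\le 768k$, we cut $X$ after every $b$ letters and scan the given block for each shift. This takes $O(kb)=O(mk/t)$ time.

Otherwise, we apply Lemma 2 to $X[0..m)$ and obtain a word $Q$ of length $q$. Fix $d_0\in D$. A position $u$ of $X$ is a *defect* if $X[u]\ne Q[u\bmod q]$. A position $v$ of $Y$ is a *defect* if $Y[v]\neq Q[(v-d_0)\bmod q]$. All shifts are congruent to $d_0$, so the following holds for each $d\in D$. If neither $u$ nor $u+d$ is a defect, then $u$ is not a mismatch of $d$. If exactly one of them is a defect, then it is.

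Let $g$ be the position of the $2k$-th defect of $X$, or $|X|-1$ if $X$ has fewer defects. Let $E$ be the set of defects in $X[0..g]$. We cut $X$ after every $b$ letters, after every $\lceil 2k/t\rceil$-th element of $E$, and after position $g$. This gives $O(t)$ blocks. We also compute, for each prefix of $Y$, the number of its defects.

Suppose first that $\ell_d$ lies in a block contained in $[0,g]$, starting at $\beta$. For any prefix $[\beta,p)$ of this block, the number of mismatches of $d$ in it equals
$$\#\{\text{defects of }Y\text{ in }[\beta+d,p+d)\}+\sum_{u\in E\cap[\beta,p)}\Big(\mathbf 1\big[X[u]\ne Y[u+d]\big]-\mathbf 1\big[u+d\text{ is a defect}\big]\Big).$$
The sum has $O(k/t)$ terms, so binary search finds $\ell_d$ in $\tilde O(k/t)$ time. There are $O(m)$ shifts.

The remaining shifts satisfy $g<\ell_d<|X|$; we call them *late*. For them we scan the given block. It suffices to show that there are at most $12k$ late shifts, since the scans then cost $O(kb)$ in total.

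If a late shift exists, then $|E|=2k$. Also $g\ge m$, because $X[0..m)$ has fewer than $2k$ defects. A late shift $d$ has at most $k$ mismatches in $[0,g]$. Consequently, $Y[d..d+g]$ has at most $3k$ defects, and at least $k$ elements of $E$ are aligned with defects of $Y$. The intervals $[d,d+g]$ of the smallest and the largest late shift overlap, and together they cover those of all late shifts. So at most $6k$ defects of $Y$ are involved, and they form at most $12k^2$ pairs with elements of $E$. Each late shift aligns at least $k$ of these pairs, and a pair determines the shift that aligns it. Hence there are at most $12k$ late shifts. ∎

It remains to find the right block for each shift.

**Lemma 5.** *A window of size $m$ can be solved in $\tilde O(m(k/t+\gamma(t)))$ time.*

*Proof.* If $m\le t$, direct comparison takes $O(m^2)=O(mt)$ time. Otherwise, we take $b$ and the blocks from Lemma 4.

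Call a letter *frequent* if it occurs more than $b$ times in $Y$. There are at most $\min\{\sigma,t\}$ frequent letters. By Lemma 3 with $L=5m$, we count their matches for all blocks and all shifts in $\tilde O(m\gamma(t))$ time.

Let $S$ consist of the first $2k$ positions of $X$ that carry a non-frequent letter, or of all such positions if there are fewer. Using sorted lists of occurrences, we enumerate the pairs $(u,v)$ with $u\in S$ and $X[u]=Y[v]$. There are at most $2kb=O(mk/t)$ of them. Whenever $v-u\in D$, we add one match to the counter of this shift and of the block of $u$.

Call a shift *dense* if $|S|=2k$ and at least $k$ of the enumerated pairs belong to it. There are at most $2b$ dense shifts. We solve them by jumping, in $O(kb)$ total time.

Now let $d$ be a shift that is not dense. For a block $B$, let $e(B)$ be $|B|$ minus the number of matches counted for $B$ and $d$. This is an upper bound on the number of mismatches of $d$ in $B$. It is exact unless $B$ contains a non-frequent letter at a position outside $S$.

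We claim that $e(B)$ is exact for every block lying entirely before $\ell_d$. If $|S|<2k$, it is exact for all blocks. If $|S|=2k$, then $d$ has more than $k$ mismatches in $S$, so $\ell_d\le\max S$, and the claim follows.

We sum the values $e(B)$ from left to right. If $\ell_d<|X|$, the sum first exceeds $k_d$ at the block containing $\ell_d$, and the preceding partial sum is the exact number of mismatches before this block. If $\ell_d=|X|$, the sum never exceeds $k_d$, and its final value is exact. Computing these sums for all shifts takes $O(mt)$ time. Lemma 4 then gives the values $\ell_d<|X|$, each of which is preceded by exactly $k_d$ mismatches. ∎

We can now process an entire staircase.

**Theorem 1.** *Given $x$ and $y$ of length at most $n$, a staircase, and $1\le t\le k$, the values $\mathrm{ext}_k(i,j)$ for all its pairs can be computed in $\tilde O(n(k/t+\gamma(t)))$ time.*

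*Proof.* We append $6n$ copies of a new letter to $x$, and $6n$ copies of another new letter to $y$. Every extension now ends just before a mismatch and has length at most $n+k\le 2n$. The original answers are obtained by truncating the new ones at the original ends of the words.

For $s\ge0$, let
$$p_s(i)=(\lfloor i/2^s\rfloor+4)\,2^s .$$
Then $3\cdot2^s<p_s(i)-i\le4\cdot2^s$, and $p_{s+1}(i)-p_s(i)\in\{3\cdot 2^s,4\cdot2^s\}$. Moreover, $\lfloor i/2^s\rfloor$ determines $p_s(i)$, $p_{s+1}(i)$ and $p_{s+2}(i)$.

We work in stages $s=0,1,\ldots$ and maintain the following invariant. At the start of stage $s$, each pair $(i,j)$ is either answered or *alive*. For an alive pair we know the numbers of mismatches on its diagonal within the intervals $[i,p_s(i))$ and $[i,p_{s+1}(i))$ of $x$, and both are at most $k$. For $s=0$, at most eight comparisons per pair establish the invariant.

A pair alive at stage $s$ has an extension longer than $6\cdot 2^s$. Thus $2^s<n/3$, and there are $O(\log n)$ stages. This also shows that the factors used below lie within the padded words.

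At stage $s$, we group the alive pairs by the values $\lfloor i/2^s\rfloor$ and $\lfloor(j-i)/2^s\rfloor$. Both values are monotone along the staircase, so there are $O(n/2^s)$ groups, and they can be formed in one pass. Consider a group. Let $p_s,p_{s+1},p_{s+2}$ be its common values, and let $\delta_0$ and $\delta_1$ be its smallest and largest diagonal. We set
$$m=p_{s+1}-p_s,\qquad X=x[p_s..p_{s+2}),\qquad Y=y[p_s+\delta_0..p_{s+2}+\delta_1).$$
The pair $(i,j)$ gets the shift $d=j-i-\delta_0$. Its budget $k_d$ is $k$ minus the number of its mismatches in $[i,p_s)$. Different pairs get different shifts.

We have $d<2^s\le m/3$, $|X|\le 12\cdot2^s\le4m$, and $|Y|\le5m$. Since the pair is alive, $d$ has at most $k$ mismatches in $X[0..m)$. So this is a window of size $m$, and we solve it by Lemma 5.

If $\ell_d<|X|$, the extension of $(i,j)$ is $p_s-i+\ell_d$. Otherwise the pair stays alive, and we obtain its number of mismatches in $[i,p_{s+2})$. This restores the invariant. Each stage solves $O(n/2^s)$ windows of size $\Theta(2^s)$, which gives the claimed time. ∎

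Our main result follows by choosing $t$.

**Theorem 2.** *Problems 1 and 2 can be solved*

*a. in $\tilde O(n\min\{\sqrt{\sigma k},\,k^{2/3}\})$ time, without fast matrix multiplication;*

*b. in $\tilde O(nk^{1-1/\omega+\varepsilon})$ time, and hence in $\tilde O(nk^{5/9+\varepsilon})$ time, for every fixed $\varepsilon>0$.*

*Proof.* We use Remark 1 and Theorem 1. For (a), let $\gamma(t)=t\min\{\sigma,t\}$. Take $t=\lceil\sqrt{k/\sigma}\,\rceil$ if $\sigma\le k^{1/3}$, and $t=\lceil k^{1/3}\rceil$ otherwise. For (b), let $\gamma(t)=t^{\tau-1}$ and $t=\lceil k^{1/\tau}\rceil$, with $\tau>\omega$ sufficiently close to $\omega$. ∎

Theorem 1 assumes no relation between $x$ and $y$. Taking for $x$ the reverse complement of $w$, we get the same bounds for Watson–Crick palindromes of even length.

## 4 A lower bound for binary words

The combinatorial Boolean matrix multiplication conjecture states that no combinatorial algorithm multiplies two $M\times M$ Boolean matrices in $O(M^{3-\varepsilon})$ time, for any $\varepsilon>0$. The term *combinatorial* is informal. As in Gawrychowski and Uznański (2018), it excludes Strassen-like algorithms and allows fast convolution. The reduction below does not depend on this term.

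Their reduction to pattern matching needs a large alphabet, as binary Hamming distances can be computed by convolution. Related reductions are known for data structures whose queries choose the ranges to be compared (Bathie et al., 2024; Boneh et al., 2024). In our setting there is only one threshold $k$, so the shift itself has to select the range.

The idea is to store each row of the first matrix in a tile that contributes a fixed number of mismatches when it is passed completely. An initial part of the words consumes an amount of the budget that is linear in the shift modulo the tile length. This determines the tile in which the extension stops, and the exact stopping position reveals one inner product.

**Lemma 6.** *Let $u_0,\ldots,u_{N-1}$ and $v_0,\ldots,v_{N-1}$ be binary words of length $N$, and let $k=32N^2+4N$. In $O(N^2)$ time we can construct binary words $x,y$ of length $\Theta(N^2)$ such that, for all $0\le a,c<N$ and $j=12N(a+c)+a$,*
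$$y[0..j)=0^j\qquad\text{and}\qquad \mathrm{ext}_k(0,j)=12N(6N-a)+8N-\mathrm{Ham}(u_a,v_c).$$
*Each of these extensions is followed by a mismatch inside $x$ and $y$.*

*Proof.* Let $H=4N$. For $v\in\{0,1\}^N$ and $0\le a<N$, let $\langle v\rangle_a=0^{N-a}\,v\,0^{2N+a}$, which has length $H$. For $p\in\{0,1\}^H$, let $\bar p$ be its bitwise complement. We use two kinds of tiles of length $3H$:
$$C_a(v)=\langle v\rangle_a\,0^H\,\langle v\rangle_a,\qquad R(p)=p\,1^H\,\bar p .$$
They have the following properties.

1. $\mathrm{Ham}(R(p),C_a(v))=2H$. The middle part contributes $H$, and so do $p$ and $\bar p$ together, since they face the same word.
2. $\mathrm{Ham}(C_0(1^N),C_a(1^N))=4a$, since two runs of ones are each moved by $a$.
3. The longest prefixes of $R(\langle u\rangle_a)$ and $C_a(v)$ at distance at most $H$ have length $2H-h$, where $h=\mathrm{Ham}(u,v)$. Indeed, the first $H$ positions contain $h$ mismatches, and the next $H$ positions are all mismatches. If $h=0$, the position after those is a mismatch as well.

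The word $x$ is the concatenation of tiles $x_0,\ldots,x_{6N}$, where
$$x_g=C_0(1^N)\ \text{ for } 2N\le g<4N,\qquad x_{6N-a}=R(\langle u_a\rangle_a)\ \text{ for } 0\le a<N,$$
and all other tiles equal $R(0^H)$. The word $y$ is the concatenation of tiles $y_0,\ldots,y_{7N-1}$, followed by $0^N$, where
$$y_g=C_0(0^N)\ \text{ for } g<2N,\qquad y_g=C_0(1^N)\ \text{ for } 2N\le g<6N,\qquad y_{6N+c}=C_0(v_c).$$
Each tile of $y$ starts with $0^N$ and is followed by $0^N$. So the factor of length $3H$ that begins $a$ positions after the start of a tile $C_0(v)$ equals $C_a(v)$.

Fix $a$ and $c$. We have $j=3H(a+c)+a<2N\cdot3H$, so $y[0..j)$ consists of zeros. When $x$ is aligned at position $j$, each tile $x_g$ with $g\le 6N-a$ faces $C_a(v)$, where $y_{g+a+c}=C_0(v)$.

Consider the tiles preceding $x_{6N-a}$. For $2N\le g<4N$ we have $2N\le g+a+c<6N$. By property 2, these $2N$ tiles contribute $8Na=2Ha$ mismatches in total. The other $4N-a$ tiles contribute $2H$ each, by property 1. Altogether there are $8NH=k-H$ mismatches.

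Thus the extension enters $x_{6N-a}=R(\langle u_a\rangle_a)$ with exactly $H$ mismatches left to spend. This tile faces $C_a(v_c)$, and property 3 gives the formula. ∎

**Theorem 3.** *Let $N$ divide $M$. The integer product of two $M\times M$ matrices with entries in $\{0,1\}$ can be computed in $O(M^3/N)$ time, plus the time needed for one instance of Problem 1 on a binary word, with $n=\Theta(M^3/N)$ and $k=\Theta(N^2)$.*

*Consequently, under the combinatorial Boolean matrix multiplication conjecture, no combinatorial algorithm solves Problem 1 on binary words in $O(nk^{1/2-\varepsilon})$ time, for any $\varepsilon>0$. This holds even for $k=\Theta(n^\kappa)$, for any fixed $0<\kappa\le1$. For $k=\Theta(n)$, it also holds for Problem 2.*

*Proof.* We split the product into $(M/N)^3$ products of $N\times N$ matrices. For each of them, we apply Lemma 6 to the rows $u_a$ of the first matrix and the columns $v_c$ of the second, and form the word $x^Ry$.

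For $j$ as in the lemma, the factors $x[0..\ell)^R\,0^j\,y[j..j+\ell)$ of this word all have centre $2|x|+j-1$. The longest $k$-palindrome with this centre therefore has length $j+2\,\mathrm{ext}_k(0,j)$. This gives $\mathrm{Ham}(u_a,v_c)$, and hence the inner product
$$\tfrac12\big(|u_a|_1+|v_c|_1-\mathrm{Ham}(u_a,v_c)\big),$$
where $|\cdot|_1$ counts the ones.

Each of these palindromes is stopped by a mismatch inside its own word $x^Ry$. So we may concatenate all $(M/N)^3$ words and solve Problem 1 once. Building the input and summing the partial products takes $O(M^3/N)$ time.

An $O(nk^{1/2-\varepsilon})$ algorithm, with $\varepsilon\le1/2$, now multiplies the matrices in $O(M^3/N^{2\varepsilon})$ time. Take $N=\lceil M^\beta\rceil$ with $\beta=3\kappa/(2+\kappa)$, and pad the matrices so that $N$ divides $M$. Then $k=\Theta(n^\kappa)$, and the time is $O(M^{3-2\beta\varepsilon})$. For Problem 2, take $N=M$ and use Lemma 6 directly. ∎

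## 5 The longest palindrome

For Problem 3 it is enough to compare all extensions with a given length, and this requires only counting. Let $f\ge 1$ be such that, for every pattern of length $m\le n$ and every text of length at most $2m$, the Hamming distances of all alignments, capped at $k+1$, can be computed in $O(mf)$ time. We can take $f=\tilde O(\sigma)$ (Fischer and Paterson, 1974) or $f=\tilde O(\sqrt k)$ (Amir et al., 2004).

**Lemma 7.** *Given a staircase and $r\ge 1$, we can find all its pairs with $\mathrm{ext}_k(i,j)\ge r$ in $O(nf\log n)$ time.*

*Proof.* Discard the pairs with $i+r>|x|$ or $j+r>|y|$. For each remaining pair, partition $[i,i+r)$ into maximal intervals of the form $[g2^s,(g+1)2^s)$. At most two of them have length $2^s$, and they are determined by $\lceil i/2^s\rceil$ and $\lfloor(i+r)/2^s\rfloor$.

For a fixed $s$, the staircase splits into $O(n/2^s)$ segments on which these two numbers and $\lfloor(j-i)/2^s\rfloor$ are constant. Each segment gives at most two instances of pattern matching, with a pattern of length $2^s$ and a text shorter than $2^{s+1}$. So all intervals of length $2^s$ are handled in $O(nf)$ time. A pair has extension at least $r$ exactly when the capped distances of its intervals sum to at most $k$. ∎

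**Theorem 4.** *Problem 3(a) can be solved in $O(nf\log^2 n)$ time, and Problem 3(b) in $O(\varepsilon^{-1}nf\log^2n)$ time, where one can take $f=\tilde O(\min\{\sigma,\sqrt k\})$.*

*Proof.* We use the staircase of Remark 1, whose extensions are the radii. For (a), we binary search for the largest radius with Lemma 7, separately for even and odd centres. For (b), we apply Lemma 7 to the $O(\varepsilon^{-1}\log n)$ values $r=\lceil(1+\varepsilon)^h\rceil\le n$, and report for each centre the largest value that it reaches. ∎

## 6 Future Work

We have determined, under the combinatorial Boolean matrix multiplication conjecture, the exponent of $k$ for computing all maximal $k$-palindromes over a fixed alphabet. Three questions remain.

The first is whether $\tilde O(n\sqrt k)$ time is possible for every alphabet without assuming $\omega=2$. Lemma 3 computes $\Theta(t)$ counters per shift, although a binary search would read only $O(\log t)$ of their prefix sums.

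The second is whether algebraic methods can bring the exponent below $1/2$ for binary words. Theorem 3 does not exclude this. It only shows that time $\tilde O(nk^\eta)$ would imply $\omega\le2+2\eta$.

The third concerns space. Our tables have $\Theta(nt)$ entries in the worst case, and we do not know whether the bounds of Theorem 2 can be achieved in near-linear space.
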